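# A short proof that the Weakly Special Conjecture contradicts orbifold Mordell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch, Campana, Javanpeykar and Wittenberg proved that the Weakly Special Conjecture contradicts the Orbifold Mordell Conjecture. We give a one-page proof from textbook facts, using the threefold $w^2=fx^6+f^3y^6+f^5z^6$ with $f=t^5-1$. The same method shows that any single instance of orbifold Mordell in genus at most one, with finite multiplicities, refutes the Weakly Special Conjecture already in dimension three.

## 1. Introduction

### 1.1. The theorem

A smooth projective variety $X$ over a number field $K$ is *weakly special* if no finite étale cover of $X_{\overline K}$ has a dominant rational map to a positive-dimensional variety of general type. The **Weakly Special Conjecture** [HaT, Conjecture 1.2] asserts that $X(L)$ is then Zariski dense for some finite extension $L/K$.

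An *orbifold curve* $(C,\Delta)$ over $K$ is a smooth projective curve with a divisor $\Delta=\sum(1-1/m_i)D_i$, where the $D_i$ are distinct closed points. In this paper the $m_i\ge2$ are always finite.

Let $L/K$ be finite, let $T$ be a finite set of finite places of $L$, and fix a smooth projective model of $C_L$ over $\mathcal O_{L,T}$. A point of $C(L)$ outside the $D_i$ is an *orbifold point* if, for all $i$ and all finite places $v\notin T$, its intersection multiplicity at $v$ with the closure of $D_i$ is either $0$ or at least $m_i$. The pair $(C,\Delta)$ is *Mordellic* if it has finitely many orbifold points for all such choices. Campana's **Orbifold Mordell Conjecture** [C05, Conjecture 4.5] asserts this whenever $\deg(K_C+\Delta)>0$.

**Theorem A** ([BCJW, Theorem A]). *The Weakly Special Conjecture contradicts the Orbifold Mordell Conjecture.*

More precisely, the conditional counterexamples in [BCJW] are threefolds and can be defined over $\mathbb Q$. One Mordellic orbifold $(\mathbb P^1,\frac12[a_1]+\dots+\frac12[a_d])$ with $d\ge5$ suffices for the contradiction [BCJW, Theorem E and Remark 5.6].

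### 1.2. Earlier proofs

The original proof starts from Lafon's theorem [Laf] that a certain pair of equations defines an Enriques surface with no $\mathbb C((t))$-point. It then uses three general tools:

1. a dictionary between local points and multiplicities in regular models [BCJW, Lemmas 3.1 and 3.6];
2. a criterion for the total space of a fibration to be weakly special [BCJW, Theorem 2.3];
3. Campana's lemma that rational points project to orbifold points of the orbifold base.

The simplest proof I know in the literature is Javanpeykar's [J]. It replaces Lafon's surface by Lang's Calabi–Yau hypersurface $\sum_{i=0}^{pq-1}t^ix_i^{pq}=0$, where $p<q$ are primes. It also proves more: one Mordellic orbifold curve of general type and genus at most one, with any finite multiplicities, suffices. That proof still uses the three tools above, together with Campana's theorem that varieties of Kodaira dimension zero are special [C04, Theorem 5.1]. Its varieties have dimension $pq-1\ge5$.

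Bartsch and Javanpeykar [BJ] also gave the simple example $\mathbb A^2\setminus\{x^2y^3=1\}$. It concerns the extension of the conjecture to integral points on quasi-projective varieties, and does not give Theorem A for projective varieties.

### 1.3. What is new

Let $f\in K[t]$ be nonconstant and put $U=\mathbb A^1\setminus\{f=0\}$. Let $V$ be the double cover of $\mathbb P^2\times U$ given by

$$
w^2=f(t)\,x^6+f(t)^3\,y^6+f(t)^5\,z^6, \tag{1}
$$

where $w$ has weight $3$. Then $V\to U$ is smooth and projective. Its fibres are double planes branched along smooth sextics, hence K3 surfaces. By resolution of singularities, it extends to a morphism $\pi\colon X\to\mathbb P^1$ from a smooth projective threefold over $K$, with $\pi^{-1}(U)=V$.

**Theorem 1.** *Suppose that $f$ is separable. Then $X$ is geometrically simply connected and weakly special. If $(\mathbb P^1,\frac12\{f=0\})$ is Mordellic, then $\pi(X(L))$ is finite for every finite extension $L/K$.*

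For this orbifold, $\deg(K_{\mathbb P^1}+\Delta)=-2+\frac12\deg f$. Taking $f=t^5-1$ therefore proves Theorem A with a threefold over $\mathbb Q$. Taking $f=\prod(t-a_i)$ gives the refinement recalled in §1.1.

The complete proof is Section 2. It uses none of the three tools, nor the theorems of Lafon and Campana. It needs no base change, no integral model of $X$, and no information about the components of singular fibres. Section 3 deduces the contradiction with $abc$ directly and recovers the K3 degenerations of [BCJW, Theorem C]. The separate results of [BCJW] on Enriques fibres and non-isotriviality are neither used nor reproved.

Section 4, which is not needed for Theorem A, brings Javanpeykar's strengthening down to dimension three. For a fibration $X\to C$, let $m_c$ be the least multiplicity of a component of the geometric fibre over $c$. The *orbifold base* is $(C,\sum(1-1/m_c)[c])$. A fibre is *divisible* if its multiplicities have a common factor greater than one.

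**Theorem 2.** *Let $(C,\Delta)$ be an orbifold curve over $K$ with $g(C)\le1$ and $\Delta\neq0$. After a finite extension of $K$, there is a weakly special smooth projective threefold $X$ with a fibration $X\to C$ that has no divisible fibres and has orbifold base exactly $(C,\Delta)$. If $(C,\Delta)$ is Mordellic, then $X(L)$ is not dense for any finite extension $L/K$.*

In [J] no field extension is needed, but the dimension grows at least quadratically with $\max m_i$, and in general the orbifold base only dominates $\Delta$.

**Credit for the ideas.** Playing multiplicities two and three against each other comes from [C05] and [BCJW]. The valuation argument for diagonal forms is classical [Lan] and was applied to this problem in [J]. The loop argument is a special case of the reasoning in [N, Lemma 1.5] and [BCJW, Lemma 8.2].

Equation (1) is a twist of $w^2=x^6+y^6+z^6$ by a fixed-point-free automorphism of order six. Such automorphisms, and their relation to $\mathbb C((t))$-points, are discussed in [HsT]. The case analysis in Step 3, and the device in Section 4 of pulling back an elliptic surface with one multiple fibre, follow Bogomolov and Tschinkel [BT].

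## 2. Proof of Theorem 1

We use Ehresmann's fibration theorem and the fact that complex K3 surfaces are simply connected and have trivial canonical bundle [Hu, Chapters 1 and 7]. We also use three standard facts about smooth complex projective varieties.

* **(G1)** A variety that rationally dominates a variety of general type of the same dimension is of general type, since pluricanonical forms pull back.
* **(G2)** If the total space of a fibration is of general type, so is its general fibre, by adjunction and [Laz, Corollary 2.2.11].
* **(G3)** A variety with a rational curve through its general point is not of general type [D, Chapter 4].

### Step 1. Rational points give orbifold points

*Equation (1) has no nonzero solution in a field with a discrete valuation $v$ such that $v(f)=1$.* Indeed, $w^2$ has even valuation, while the three terms on the right have valuations congruent to $1$, $3$ and $5$ modulo $6$. The nonzero terms thus have pairwise distinct valuations and cannot cancel.

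Fix $L$. Choose $T$ so that $f$ has coefficients in $\mathcal O_{L,T}$ and its leading coefficient and discriminant are units. The components of $\{f=0\}$ in $\mathbb P^1_{\mathcal O_{L,T}}$ are then disjoint. A point $\tau\in U(L)$ meets this divisor at $v\notin T$ with multiplicity $\max(0,v(f(\tau)))$.

If $\tau\in\pi(V(L))$, we have just seen that this multiplicity is never $1$. So $\tau$ is an orbifold point of $(\mathbb P^1,\frac12\{f=0\})$. If this orbifold is Mordellic, then $\pi(V(L))$ is finite, and hence so is $\pi(X(L))$.

For the rest of the proof, embed $\overline K$ in $\mathbb C$. It suffices to work over $\mathbb C$, since covers and dominant maps persist under this extension.

### Step 2. $X$ is simply connected

The map $V\to U$ is a fibre bundle with simply connected fibres, so $\pi_1(V)\cong\pi_1(U)$. Since $V$ is Zariski open in the smooth variety $X$, we obtain a surjection

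$$\rho\colon\pi_1(U)\cong\pi_1(V)\twoheadrightarrow\pi_1(X).$$

The group $\pi_1(U)$ is generated by loops around the roots of $f$. Let $\gamma$ be such a loop. Near the corresponding root, $f$ is a local coordinate. For small $s\ne0$, the formulas

$$
\begin{aligned}
f&=s^2, & (w,x,y,z)&=(s,\,1,\,0,\,0),\\
f&=s^3, & (w,x,y,z)&=(0,\,\sqrt{-1}\,s,\,1,\,0)
\end{aligned}\tag{2}
$$

satisfy (1), and so define two maps from a punctured disc to $V$. They are meromorphic at $s=0$ and $X$ is projective, so both extend to maps from the whole disc to $X$.

The boundary circles of these discs lie over conjugates of $\gamma^2$ and $\gamma^3$. Hence $\rho(\gamma)^2=\rho(\gamma)^3=1$, which gives $\rho(\gamma)=1$. Thus $\pi_1(X)=1$.

### Step 3. $X$ is weakly special

By Step 2, we need only exclude a dominant rational map $g\colon X\dashrightarrow Z$ with $Z$ of general type and $\dim Z>0$. Let $S$ be a general fibre of $\pi$. There are three cases.

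* If $g(S)$ is a point, then $g$ factors through the base curve. So $Z$ is dominated by a curve of genus at most one, which is impossible.
* If $g(S)$ is a curve, this curve is rational, because the simply connected surface $S$ has no nonzero holomorphic $1$-form. As $S$ varies, these curves cover a dense open subset of $Z$, contradicting (G3).
* If $g(S)$ is a surface, then $S$ is of general type. This follows from (G1) if $\dim Z=2$, and from (G1) and (G2) if $\dim Z=3$. But $S$ is not of general type.

This proves Theorem 1, and with it Theorem A. ∎

## 3. Two complements

### 3.1. The contradiction with $abc$

Let $h$ be the logarithmic height relative to $L$. For $\alpha\in L^\times$ put

$$n(\alpha)=\sum_{v(\alpha)>0}\log \mathrm Nv,$$

where $\mathrm Nv$ is the norm of the finite place $v$. The $abc$ conjecture for $L$ [V, p. 84] states that, for every $\varepsilon>0$ and all $\alpha\in L\setminus\{0,1\}$,

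$$h(\alpha)\le(1+\varepsilon)\bigl(n(\alpha)+n(1/\alpha)+n(\alpha-1)\bigr)+O_{L,\varepsilon}(1).$$

Take $f=t^d-1$ with $d\ge5$. Let $\tau\in\pi(V(L))$ be nonzero and put $\alpha=\tau^d$. Both $n(\alpha)$ and $n(1/\alpha)$ are at most $h(\tau)$. By Step 1, $v(\alpha-1)$ is never $1$, so

$$n(\alpha-1)\le\tfrac12h(\alpha-1)\le\tfrac d2h(\tau)+O_L(1).$$

With $\varepsilon=1/10$, the conjecture gives $d\,h(\tau)\le\frac{11}{10}(2+\frac d2)h(\tau)+O_L(1)$. Since $d\ge5$, this bounds $h(\tau)$. By Northcott's theorem, $\pi(X(L))$ is finite.

So $abc$ over number fields contradicts the Weakly Special Conjecture. We did not need the theorem that $abc$ implies orbifold Mordell.

### 3.2. The singular fibres

Let $\pi\colon X\to C$ be any fibration of a smooth complex projective variety over a curve. A *disc of order $k$ over $c$* is a holomorphic map $\delta$ from a disc to $X$ such that $\pi\circ\delta$ sends $0$ to $c$ with ramification index $k$. Pulling back the divisor $\pi^*c=\sum a_jE_j$ along $\delta$ shows that

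$$k=\sum n_ja_j\quad\text{for some integers } n_j\ge0. \tag{3}$$

For the family (1), let $c$ be a simple root of $f$. Step 1, applied to the valuations $\operatorname{ord}_{E_j}$ of $\mathbb C(X)$, shows that no $a_j$ equals $1$. By (2) and (3), both $2$ and $3$ then occur among the $a_j$. So the fibre is non-divisible and has least multiplicity two.

Now let $d\ge1$ and use $f=t^{3d}(t^d-1)$ in (1). This function is the cube of a meromorphic germ at $0$ and the square of one at $\infty$. The formulas (2) give discs of order one over these two points, so their fibres have components of multiplicity one.

Exactly $d$ fibres are therefore nowhere reduced, and each is non-divisible with least multiplicity two. This is [BCJW, Theorem C].

## 4. Proof of Theorem 2

We first record what Steps 2 and 3 prove in general.

**Lemma 3.** *Let $\pi\colon X\to C$ be a surjective morphism with connected fibres from a smooth complex projective variety to a smooth projective curve. Suppose that some fibre is simply connected, and that the orders of the discs over each point of $C$ have greatest common divisor one. Then $\pi_*\colon\pi_1(X)\to\pi_1(C)$ is an isomorphism.*

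*If moreover $g(C)\le1$ and the general fibre is a simply connected surface not of general type, then $X$ is weakly special.*

*Proof.* Let $U\subset C$ be a dense Zariski open set over which $\pi$ is smooth. The simply connected fibre is a deformation retract of a neighbourhood, and by properness this neighbourhood contains a smooth fibre. So the fundamental group of a smooth fibre has trivial image in $\pi_1(X)$. The homotopy sequence over $U$ then gives a surjection $\rho\colon\pi_1(U)\to\pi_1(X)$.

Let $\gamma$ be a loop around $c\notin U$. A disc of order $k$ over $c$ gives $\rho(\gamma)^k=1$, so the hypothesis gives $\rho(\gamma)=1$. Thus $\rho$ induces a surjection $\pi_1(C)\to\pi_1(X)$ whose composite with $\pi_*$ is the identity. This proves the first claim.

Every connected finite étale cover of $X$ is now of the form $X\times_CC'$ with $C'\to C$ étale. Under the further hypotheses $g(C')\le1$, and Step 3 applies word for word to $X\times_CC'\to C'$. ∎

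Extend $K$ so that $\Delta=\sum(1-1/m_i)[c_i]$ with $c_i\in C(K)$. This preserves the property of being Mordellic. Let $N$ be a common multiple of the numbers $m_i(m_i+1)$.

### 4.1. An auxiliary elliptic surface

Extending $K$ again, choose an elliptic curve $A$, a point $P\in A(K)$ of order $N$, and a primitive $N$-th root of unity $\zeta\in K$. The maps

$$(p,r)\mapsto(p+P,\ \zeta r),\qquad (p,r)\mapsto(-p,\ 1/r)$$

generate a dihedral group of order $2N$ acting on $A\times\mathbb P^1$. Let $W$ be the minimal resolution of the quotient. The function $u=r^N+r^{-N}$ defines a genus one fibration $u\colon W\to\mathbb P^1$, smooth away from the fibres over $\pm2$ and $\infty$.

* The stabilizer of $r=0$ is cyclic of order $N$ and acts freely on $A$. So $u^*(\infty)=NE$, where $E\cong A/\langle P\rangle$ is smooth.
* The stabilizer of a point with $r^{2N}=1$ has order two and has four fixed points on $A$. So the fibres over $\pm2$ have type $I_0^*$. Each is a tree of rational curves, hence simply connected, and has components of multiplicity one.

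This gives a lifting property.

**(L)** *A meromorphic germ $\varphi(s)$ lifts along $u$ to a disc in $W$ if it is holomorphic at $0$ or has a pole of order divisible by $N$.*

In the first case, use a local section of $u$ through a component of multiplicity one. In the second, $1/\varphi$ is an $N$-th power, and near a point of $E$ the function $1/u$ is the $N$-th power of a local coordinate.

### 4.2. The threefold

Choose $F,G\in K(C)$ whose polar divisors are exactly

$$\sum_i\frac N{m_i}[c_i]\qquad\text{and}\qquad\sum_i\frac N{m_i+1}[c_i].$$

Such functions exist because $K$ is infinite and divisors of degree at least two on a curve of genus at most one are base-point-free.

Let $U\subset C$ be the open set where $F\ne\pm2,\infty$ and $G\ne0,\infty$. Define

$$X^\circ=\{(q,c,a)\in W\times U\times\mathbb A^1:\ u(q)=F(c)+G(c)a^N\ne\pm2\}.$$

This is a smooth family of genus one curves over a dense open subset of $U\times\mathbb A^1$, so it is a smooth geometrically integral threefold. Let $X$ be a smooth projective compactification on which the projections to $W$ and $C$ extend. Write $\pi\colon X\to C$ for the second projection.

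### 4.3. $X$ is weakly special

Work over $\mathbb C$. A general fibre of $\pi$ is birational to the normalized pullback $S\to\mathbb P^1$ of $W$ along $a\mapsto F(c)+G(c)a^N$. This map is branched only over $F(c)\ne\pm2$ and over $\infty$. At $\infty$ its ramification index is $N$, so normalizing the pullback of the multiple fibre $NE$ gives a smooth reduced fibre.

Thus $S$ is a smooth elliptic surface whose only singular fibres are $2N$ fibres of type $I_0^*$. By the first part of Lemma 3, $S$ is simply connected. Being elliptic, it is not of general type. Both properties are birational invariants of smooth projective surfaces, so they hold for the general fibre of $\pi$.

Next we construct discs. Let $t$ be a local coordinate at a point $c\in C$. In each case below, we prescribe $t$ and $a$ as functions of $s$ and lift $\varphi=F+Ga^N$ by (L). This gives a punctured disc in $X^\circ$, which extends to a disc in $X$.

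* If $c$ is not one of the $c_i$, take $t=s$ and $a=0$. Then $\varphi$ is holomorphic.
* If $c=c_i$, take $t=s^{m_i}$ and $a=0$. Then $\varphi$ has a pole of order $N$.
* If $c=c_i$, also take $t=s^{m_i+1}$ and $a=1/s$. Then $Ga^N$ has a pole of order $2N$, while $F$ has a pole of order $N+N/m_i<2N$. So $\varphi$ has a pole of order $2N$.

There are therefore discs of orders $m_i$ and $m_i+1$ over $c_i$, and of order one over every other point. By Lemma 3, $X$ is weakly special. By (3), no fibre is divisible.

### 4.4. The orbifold base and rational points

**Lemma 4.** *Let $u=F+Ga^N$ in a field with a discrete valuation $v$. Suppose that $v(u)\ge0$ or $N\mid v(u)$. If $v(F)=-kN/m$ and $v(G)=-kN/(m+1)$ for positive integers $k$ and $m$, then $k\ge m$.*

*Proof.* If $k<m$, then $-N<v(F)<v(G)<0$. So $0$, $v(F)$ and $v(G)$ are distinct modulo $N$. It follows that $v(u)=\min(v(F),v(Ga^N))$ is negative and not divisible by $N$, a contradiction. ∎

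Consider a component of the geometric fibre over $c_i$, of multiplicity $k$. The polar divisor of $u$ on $X$ is $N$ times the pullback of $E$. So Lemma 4 applies to the valuation defined by this component, and gives $k\ge m_i$.

By (3) and the discs of §4.3, the least multiplicity is exactly $m_i$ over $c_i$, and is one elsewhere. The orbifold base is therefore $(C,\Delta)$.

Finally, fix a finite extension $L/K$. For sufficiently large $T$, there are smooth projective models of $C$ and $W$ over $\mathcal O_{L,T}$ with the following properties:

* the morphism $u$ and the equality $u^*(\infty)=NE$ extend to the model of $W$;
* the divisors of $F$ and $G$ on the model of $C$ have no vertical components, and any two distinct prime divisors occurring in them are disjoint.

Let $(q,c,a)\in X^\circ(L)$ and let $v\notin T$ be a finite place. The point $q$ extends to a section of the model of $W$, so $v(u(q))$ is nonnegative or divisible by $N$. If $c$ meets $c_i$ at $v$ with multiplicity $k>0$, then

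$$v(F(c))=-kN/m_i,\qquad v(G(c))=-kN/(m_i+1).$$

Lemma 4 gives $k\ge m_i$. Hence $c$ is an orbifold point of $(C,\Delta)$.

If $(C,\Delta)$ is Mordellic, then $X^\circ(L)$ lies in finitely many fibres of $\pi$, so $X(L)$ is not dense. This proves Theorem 2. ∎
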